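\documentclass{article}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amsfonts}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\LL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dede}[2]{\frac{\delta #1}{\delta #2}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\bfi}[1]{{\bfseries\itshape #1}}

\begin{document}

\title{A short proof of the elimination theorem\\
for Clebsch variational principles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  A theorem of Cotter and Holm says that the Clebsch equations reduce
  to an equation without their canonical variables exactly when the
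  velocity map is closed under the Lie bracket. The reduced equation
  is then the Euler-Poincar\'e equation, and the reduction is
  performed by a momentum map. This paper proves the whole theorem
  with two differentiations: one in time, and one in the scale of the
  momentum. The second exhibits the Lie bracket as the linearisation
  of the reduced equation at zero momentum. The same argument applies
  when each Lagrangian is allowed its own reduced equation. Two
  counterexamples show the limits of what ``elimination'' can mean in
  the theorem.
\end{abstract}

\section{Introduction}

Consider a Lagrangian $l$ on a vector space $V$ whose elements $\xi$
steer a point $Q$ of a manifold $M$ through a \bfi{velocity map},
$\dot Q=\LL_\xi Q$. Imposing this relation with a multiplier
$P\in T_Q^*M$ gives the \bfi{Clebsch action}
\begin{equation}
\label{action}
S=\int \Big( l[\xi]+\langle P,\dot Q-\LL_\xi Q\rangle\Big)\,\mathrm{d}t .
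\end{equation}
Actions of this form were used for fluids by Seliger and Whitham
\cite{SeWh1968} and for the control of rigid bodies by Bloch et al.\
\cite{BlCrMaRa1998}. In both cases the stationarity conditions lead to
an equation of motion from which the canonical variables have
disappeared. The elimination theorem of Cotter and Holm
\cite[Section 2]{CoHo2009} explains this. It has two halves:
\begin{enumerate}
\item \bfi{Sufficiency.} If the vector fields $\LL_\xi$ are closed
  under the Lie bracket, then $P$ and $Q$ may be eliminated by a
  momentum map, leaving the Euler-Poincar\'e equation.
\item \bfi{Necessity.} If $P$ and $Q$ may be eliminated, then these
  vector fields are closed under the Lie bracket.
\end{enumerate}

For group actions, sufficiency belongs to the theory of collective
motion of Guillemin and Sternberg \cite{GuSt1980}. It was developed
for optimal control by Gay-Balmaz and Ratiu \cite{GBRa2011}; see
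\cite[Section 2.1]{GB2012} for a short account. These treatments start
from a group action, so the question of necessity does not arise in
them. The only earlier argument for necessity known to us is the one
in \cite{CoHo2009}. It proceeds by contradiction, solves the momentum
relation for $P$ at every $Q$, asserts that the reduced equation must
be linear, and then passes to the adjoint of the resulting operator.

The proof given here replaces all of these steps by one: substitute
$\eps P$ for $P$ and differentiate at $\eps=0$. This gives a formula
for the required bracket. Neither of our two tools is new. The time
derivative \eqref{key} below is the calculation with which
\cite{CoHo2009} proves sufficiency, and it is standard in control
theory \cite{AgSa2004}. Differentiation along rays is the usual proof
that a differentiable function which is homogeneous of degree one is
linear (Euler's theorem); Grabowski and Rotkiewicz
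\cite[Theorem 2.4]{GrRo2009} use this idea to characterise vector
bundle maps. Our contribution is to observe that it settles necessity.

Section 2 gives the definitions and proves the theorem (Theorem
\ref{main}), using no result from the papers just cited. Elimination
is not formally defined in \cite{CoHo2009}, so we take its meaning
from the proof given there, and weaken the linearity used in that
proof to differentiability at one point. Theorem \ref{single} then
treats one Lagrangian at a time.

Section 3 contains examples, none of which is needed for the proofs.
They show that necessity would be false if the reduced equation were
allowed to be merely continuous, or if it were required only for one
arbitrarily prescribed Lagrangian.

\section{Clebsch variational principles and elimination}

Throughout, $V$ is a real vector space with dual $V^*$, and $M$ is a
smooth manifold. Either may be infinite-dimensional. We need only the
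usual rules of calculus in a chart, where $T_Q$ denotes the derivative
at $Q$, and the fact that covectors separate tangent vectors.

\begin{definition}[Velocity map and its momentum]
  A \bfi{velocity map} is a linear map $\xi\mapsto\LL_\xi$ from $V$ to
  the smooth vector fields on $M$. We write $\LL_\xi Q$ for the value
  of $\LL_\xi$ at $Q$, and define $J:T^*M\to V^*$ by
  \begin{equation}
  \label{J}
  \langle J(Q,P),v\rangle=\langle P,\LL_vQ\rangle,\qquad v\in V.
  \end{equation}
  In the diamond notation of \cite{CoHo2009}, $J=-P\diamond Q$.
\end{definition}

Varying $\xi$, $P$ and $Q$ in \eqref{action}, with one integration by
parts for $Q$, gives the following three equations.

\begin{definition}[Clebsch equations]
  The \bfi{Clebsch equations} are
  \begin{equation}
  \label{clebsch}
  \dede{l}{\xi}=J(Q,P),\qquad
  \dot Q=\LL_\xi Q,\qquad
  \dot P=-(T_Q\LL_\xi)^TP .
  \end{equation}
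  For fixed $\xi$, the last two define a vector field on $T^*M$, the
  \bfi{cotangent lift} of $\LL_\xi$.
\end{definition}

\begin{definition}[Closure]
  The velocity map is \bfi{closed} if, for all $u,v\in V$, its image
  $\im\LL$ contains the Lie bracket of vector fields given by
  \[
  [\LL_u,\LL_v]Q=(T_Q\LL_v)\LL_uQ-(T_Q\LL_u)\LL_vQ .
  \]
\end{definition}

At each triple $(\xi,Q,P)$, the equations for $\dot Q$ and $\dot P$
determine the rate of change of $J$. To eliminate $P$ and $Q$ is to
express that rate through $\xi$ and $J$.

\begin{definition}[Elimination]
\label{elimination}
  The variables $P$ and $Q$ \bfi{may be eliminated} if, for each
  $v\in V$, there is a function $F_v:V\times V^*\to\mathbb{R}$ such
  that
  \begin{equation}
  \label{reduced}
  \ddt\langle J,v\rangle=F_v(\xi,J)\qquad\text{at every }(\xi,Q,P),
  \end{equation}
  and each $F_v(\xi,\cdot)$ has a variational derivative at zero. As
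  usual, the variational derivative of $f:V^*\to\mathbb{R}$ at zero is
  a vector $w\in V$ with
  $\frac{\mathrm{d}}{\mathrm{d}\eps}\big|_{\eps=0}f(\eps\mu)
  =\langle\mu,w\rangle$ for all $\mu\in V^*$.
\end{definition}

\begin{remark}
  Every triple satisfies the first Clebsch equation for some $l$, for
  instance a linear one. So \eqref{reduced} says that one equation in
  $\xi$ and $\delta l/\delta\xi$ follows from \eqref{clebsch},
  whatever the Lagrangian. This is the sense used in the proof in
  \cite{CoHo2009}, where $\delta l/\delta\xi$ is treated as a variable
  separate from $\xi$. The reduced equations considered there are the
  special case $F_v(u,\mu)=\langle\mu,\hat{\LL}_u^*v\rangle$, with
  $\hat{\LL}_u^*$ a linear operator on $V$.
\end{remark}

\begin{theorem}[Elimination theorem of Cotter and Holm]
\label{main}
  The variables $P$ and $Q$ may be eliminated if and only if $\LL$ is
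  closed. In that case:
  \begin{enumerate}
  \item $V$ has a Lie bracket with $\LL_{[u,v]}=[\LL_u,\LL_v]$;
  \item $J=-P\diamond Q$ is a momentum map for the cotangent lift of
    this Lie algebra action;
  \item for every $l$, solutions of \eqref{clebsch} obey the
    Euler-Poincar\'e equation
    \[
    \ddt\dede{l}{\xi}+\ad^*_\xi\dede{l}{\xi}=0,
    \qquad\text{where}\quad
    \langle\ad^*_u\mu,v\rangle=-\langle\mu,[u,v]\rangle .
    \]
  \end{enumerate}
\end{theorem}

\begin{proof}
  For any velocity map, \eqref{J}, \eqref{clebsch} and the product
  rule give
  \begin{equation}
  \label{key}
  \ddt\langle J,v\rangle
  =\langle\dot P,\LL_vQ\rangle+\langle P,(T_Q\LL_v)\dot Q\rangle
  =\langle P,[\LL_\xi,\LL_v]Q\rangle .
  \end{equation}

  Suppose that $P$ and $Q$ may be eliminated. Given $u,v\in V$, let
  $w$ be the variational derivative of $F_v(u,\cdot)$ at zero. Since
  $J$ is linear in $P$, equations \eqref{reduced} and \eqref{key} at
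  $(u,Q,\eps P)$ give
  \[
  F_v\big(u,\eps J(Q,P)\big)=\eps\,\langle P,[\LL_u,\LL_v]Q\rangle .
  \]
  The derivative at $\eps=0$ is
  $\langle P,\LL_wQ\rangle=\langle P,[\LL_u,\LL_v]Q\rangle$. This
  holds for all $(Q,P)$, so $[\LL_u,\LL_v]=\LL_w$ and $\LL$ is closed.

  Suppose now that $\LL$ is closed. Take a linear right inverse
  $\sigma:\im\LL\to V$ of $\LL$ and put $[u,v]=\sigma[\LL_u,\LL_v]$.
  This is bilinear and skew, and $\LL_{[u,v]}=[\LL_u,\LL_v]$. Hence
  $[[u,v],z]=\sigma[[\LL_u,\LL_v],\LL_z]$, and the Jacobi identity
  passes from vector fields to $V$, proving 1. Equation \eqref{key}
  becomes
  \[
  \ddt\langle J,v\rangle=\langle J,[\xi,v]\rangle .
  \]
  This eliminates $P$ and $Q$, and on setting $J=\delta l/\delta\xi$
  it is statement 3. Finally, the last two equations of
  \eqref{clebsch} are Hamilton's equations for the function
  $\langle P,\LL_\xi Q\rangle=\langle J,\xi\rangle$, which is what
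  statement 2 means.
\end{proof}

\begin{remark}
  If $\LL$ is injective there is no choice of $\sigma$, and the proof
  recovers the bracket from any reduced equation as
  \[
  [u,v]=\dede{F_v}{\mu}(u,0).
  \]
  Otherwise the bracket is determined modulo $\ker\LL$. The choice
  does not affect the equation for $J$, because $J$ vanishes on
  $\ker\LL$.
\end{remark}

\begin{remark}
  The proof never solves $J(Q,P)=\mu$ for $P$, which is impossible for
  general $\mu$ when $\dim V>\dim M$. If $V$ is finite-dimensional and
  this equation is solvable for all $\mu$ at even one point $Q$, then
  \eqref{reduced} and \eqref{key} force $F_v(u,\cdot)$ to be linear.
  The differentiability in Definition \ref{elimination} is then
  automatic.
\end{remark}

One can ask for less than Definition \ref{elimination}, by letting the
reduced equation depend on the Lagrangian in an arbitrary way. For the
rest of this section $V$ is a Hilbert space, possibly
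finite-dimensional, and $\LL$ is smooth on $V\times M$.

\begin{definition}[Elimination for one Lagrangian]
\label{for l}
  Suppose that $\xi\mapsto\delta l/\delta\xi$ has a continuous inverse
  $G:V^*\to V$. The variables $P$ and $Q$ \bfi{may be eliminated for
  $l$} if there are functions $f_v:V^*\to\mathbb{R}$, each with a
  variational derivative at zero, such that
  $\ddt\langle J,v\rangle=f_v(J)$ whenever $\xi=G(J)$.
\end{definition}

\begin{theorem}[Elimination one Lagrangian at a time]
\label{single}
  If $P$ and $Q$ may be eliminated for $l$, then the critical point
  $G(0)$ of $l$ lies in the linear subspace
  \[
  W=\{u\in V:\ [\LL_u,\LL_v]\in\im\LL\ \text{ for all }v\in V\}.
  \]
  Moreover, $\LL$ is closed if and only if $P$ and $Q$ may be
  eliminated for each of the Lagrangians
  $l_u[\xi]=\frac12\|\xi-u\|^2$, $u\in V$.
\end{theorem}

\begin{proof}
  Write $J=J(Q,P)$. Equation \eqref{key} at $(G(\eps J),Q,\eps P)$
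  gives
  \[
  f_v(\eps J)=\eps\,\langle P,[\LL_{G(\eps J)},\LL_v]Q\rangle .
  \]
  In particular $f_v(0)=0$. Dividing by $\eps$ and letting $\eps\to0$
  shows as before that $[\LL_{G(0)},\LL_v]=\LL_w$, where $w$ is the
  variational derivative of $f_v$ at zero.

  For $l_u$, identifying $V^*$ with $V$, we have $G(\mu)=u+\mu$. So
  elimination for every $l_u$ gives $W=V$, which is closure.
  Conversely, if $\LL$ is closed, Theorem \ref{main} supplies
  $f_v(\mu)=\langle\mu,[u+\mu,v]\rangle$, whose variational derivative
  at zero is $[u,v]$.
\end{proof}

\begin{remark}
  If $\LL$ is not closed then $W$ is a proper subspace. Thus, for any
  velocity map on a finite-dimensional $V$, closure is equivalent to
  elimination for the single Lagrangian $l_u$, for almost every $u$.
  Section \ref{quadratic} shows that ``almost'' cannot be removed.
\end{remark}

\section{Examples}

\subsection{The rigid body and EPDiff}

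For $M=SO(3)$, $V=\mathfrak{so}(3)$ and $\LL_\Omega Q=Q\Omega$, one
has $[\LL_A,\LL_B]Q=Q(AB-BA)$. Identify $V$ with $\mathbb{R}^3$ and
take $l=\frac12\Omega\cdot I\Omega$. Then \eqref{key} reads
$I\dot\Omega\cdot v=I\Omega\cdot(\Omega\times v)$, which is Euler's
equation $I\dot\Omega=I\Omega\times\Omega$.

For $M=\Emb(S,\mathbb{R}^n)$ with $S$ compact,
$V=\mathfrak{X}(\mathbb{R}^n)$ and $\LL_uQ=u\circ Q$, equations
\eqref{J} and \eqref{key} read
\[
J=\int_SP(s)\,\delta(x-Q(s))\,\mathrm{d}s,\qquad
\ddt\langle J,v\rangle=\langle J,\,u\cdot\nabla v-v\cdot\nabla u\rangle .
\]
These are the singular momentum map of Holm and Marsden
\cite{HoMa2005} and the weak form of the Euler-Poincar\'e equation for
diffeomorphisms (EPDiff).

\subsection{A continuous reduced equation without closure}

Let $M=\mathbb{R}$, $V=\mathbb{R}^2$ and $\LL_\xi Q=\xi_1+\xi_2Q^3$.
This map is not closed, since
$[\partial_Q,Q^3\partial_Q]=3Q^2\partial_Q$. Here $J=(P,Q^3P)$, and
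\eqref{key} gives
\[
\dot J=3Q^2P\,(-\xi_2,\xi_1)=3\,(J_1J_2^2)^{1/3}\,(-\xi_2,\xi_1),
\]
with the real cube root. The right-hand side is a continuous function
of $\xi$ and $J$ alone. So the differentiability in Definition
\ref{elimination} cannot be replaced by continuity, and the mere
absence of $P$ and $Q$ does not make a reduced equation linear.

\subsection{Quadratic Lagrangians do not detect closure}
\label{quadratic}

Let $M=\mathbb{R}^3$ and $C=\diag(1,1,-1)$. Let $V$ be the space of
real $3\times3$ matrices $\xi$ with $\Tr(C\xi)=0$, and put
$\LL_\xi Q=\xi Q$. The matrix units $E_{13}$ and $E_{31}$ lie in $V$
but their commutator $E_{11}-E_{33}$ does not, so $\LL$ is not closed.

Identify $V^*$ with $V$ by the pairing $\Tr(AB)$. The orthogonal
projection onto $V$ for this pairing is $\pi(A)=A-\frac13\Tr(CA)\,C$.
Setting $N=QP^T$ and $s=\frac13\Tr(CN)$, we have
\[
J=\pi(N),\qquad N=J+sC,\qquad \dot N=\xi N-N\xi .
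\]
Now $NCN=(P^TCQ)N=3sN$. Since $C^2$ is the identity, this says
\[
JCJ+2sJ+s^2C=3sJ+3s^2C,
\]
and applying $\pi$ gives $sJ=\pi(JCJ)$.

Let $l$ be any nondegenerate quadratic form on $V$, for example a
kinetic energy. Then $\xi=GJ$ with $G$ linear, so $s\xi=G\pi(JCJ)$.
Therefore
\[
\dot J=\pi\big(\xi J-J\xi+\eta C-C\eta\big),
\qquad \xi=GJ,\quad \eta=G\pi(JCJ).
\]
This is a polynomial equation for $J$ alone, or equivalently for $\xi$
alone. Thus $P$ and $Q$ may be eliminated for every such $l$, in the
sense of Definition \ref{for l}, although $\LL$ is not closed. This
agrees with Theorem \ref{single}, because all these Lagrangians have
their critical point at $0\in W$.

\section{Summary and outlook}

The elimination theorem follows from the identity \eqref{key}. When
the velocity map is closed, this identity is the Euler-Poincar\'e
equation. When a reduced equation is given, comparing it with the
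identity to first order in $P$ produces the bracket. The examples show
that the differentiability of the reduced equation and the freedom to
vary the Lagrangian are both needed.

Cotter and Holm \cite{CoHo2009} drew a consequence for numerical
methods: a spatial discretisation must remain a Lie algebra action if
the canonical variables are to be eliminated. Theorems \ref{main} and
\ref{single} confirm this for a discretisation intended to work with
all Lagrangians. For a fixed kinetic energy, Section \ref{quadratic}
shows that there is more freedom. We do not know whether that freedom
can be used in discretising fluid equations.

\end{document}
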